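\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bu}{{\bf u}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
Complexity of optimal traffic control in the urban street canyon
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\section{Abstract}

Duras posed six optimal control problems for the traffic lights of a street canyon, concerning travel time, emission and pollutant concentration. He treated two junctions by full search, without an error bound. Here the six problems are studied for a two-way canyon with any number of junctions, a common cycle, constant demand and a prescribed wind.

When the red times are bounded below, the cycle, the green times and the offsets are optimized jointly and globally, to any accuracy $\varepsilon$, in time polynomial in the length of the canyon and in $1/\varepsilon$. Queues may spill back across junctions; for short blocks the comparison is with the controls that have a prescribed, arbitrarily small reserve of capacity. When the red times may be short, all six problems are strongly NP-hard at every fixed demand, even if only the offsets are free. The algorithm rests on an exact screening property of traffic lights in the Greenshields model.

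\section{Description of the model.}

The canyon is the segment $[0,a]$, with signalized junctions at $0\le x_1<\dots<x_n\le a$. Put $x_0=0$ and $x_{n+1}=a$, and call the intervals $[x_p,x_{p+1}]$ blocks. As in \cite{Duras}, each combination of direction, lane and vehicle class is a separate stream that obeys the continuity equation and Greenshields' law. All streams see the same lights. The emission of a vehicle is a piecewise linear function of its speed, with no convexity assumed.

The setting is wider than that of \cite{Duras} in that $n$ is arbitrary. It is narrower in three respects. The junctions share one cycle time, which is optimized. The functionals are long-time averages under constant demand. The pollutants are carried by a given stationary wind and do not act back on it.

Full search takes time exponential in $n$. The global methods known for the kinematic wave model are mixed-integer programs \cite{Han,Wada}, with no polynomial bound on their running time. Existing guarantees concern simplified dynamics:
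\begin{itemize}
\item Newell \cite{Newell} showed that pairwise synchronization is optimal on a one-way street in sufficiently heavy traffic.
\item The dynamic programs of Allsop and Gartner \cite{Allsop,Gartner} assume that the delay on a block depends only on the two lights at its ends.
\item Ouyang, Zhang, Lavaei and Varaiya \cite{Ouyang} obtain the ratio $\pi/4$ on networks, for sinusoidal flows and fixed cycle and splits.
\end{itemize}
Offset optimization is known to be NP-hard on general networks \cite{Wunsch}, in a link-by-link model that is easy on a single street. Existence theorems for related control problems are given in \cite{CGR}, and numerical studies of traffic coupled to pollution in \cite{Alvarez,Bach}.

To my knowledge, {\bf T1} below is the first polynomial-time approximation scheme for signal coordination under the unsimplified kinematic wave dynamics, and {\bf T3} is the first hardness theorem for a single street.

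\section{Equations of dynamics.}

In {\bf E1--E5} we consider one stream. Its coordinate increases in the direction of travel, and the units make its free speed and jam density equal to one.

\medskip
{\bf E1. Balance of vehicles and Greenshields' law.}
\begin{equation}
k_t+f(k)_x=0,\qquad f(k)=k(1-k).
\end{equation}
The street continues without lights on both sides of the canyon. Initially its density is a constant $k_0\in(0,1/2)$. The demand is $q=f(k_0)$, and $c=f'(k_0)=1-2k_0$, so that $c^2=1-4q$.

\medskip
{\bf E2. Traffic lights.}
Junction $j$ has cycle $C$, green time $g_j$, red time $r_j=C-g_j$ and offset $F_j$. It is red during $[F_j-r_j,F_j]+C\ZZ$.

We define the physical solution by the variational principle of kinematic waves \cite{Daganzo}. Thus $k=-N_x$, where the vehicle count $N$ is the largest Lipschitz function on $[0,\infty)\times{\mathbb R}$ such that $N(0,x)\le-k_0x$, that $0\le N_t\le f(-N_x)$ almost everywhere, and that $N(\cdot,x_j)$ is constant on each red interval.

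The {\em deficit} is $qt-k_0x-N$. A control is {\em stable} if the deficit of every stream stays bounded in the canyon. At most $g_j/4$ vehicles pass junction $j$ in a cycle, so stability requires $g_j\ge4qC$, that is,
\begin{equation}\label{sat}
r_j\le c^2C .
\end{equation}
We assume (\ref{sat}) throughout.

\medskip
{\bf E3. The kernel.}
Let $y^-=\max(-y,0)$ and
\begin{equation}\label{A}
A(\tau,y)=\max_{0\le k\le1}\{\tau(f(k)-q)-y(k-k_0)\}
=\begin{cases}\dfrac{(y-c\tau)^2}{4\tau},&\tau>|y|,\\[2mm]
y^--q\tau+k_0y,&\tau\le|y|.\end{cases}
\end{equation}
The function $A$ is nonnegative, convex, positively homogeneous, and hence subadditive. It is $\frac14$-Lipschitz in $\tau$, and it vanishes exactly on the ray $y=c\tau$, $\tau\ge0$.

A Lipschitz function on a half-plane has its gradient in a compact convex set exactly when its increments are bounded by the support function of that set. So the deficit is the least function $G$ that is nonnegative at $t=0$, grows at rate $q$ along each red interval, and satisfies
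\begin{equation}\label{incr}
G(t+\tau,x+y)\ge G(t,x)-A(\tau,y)\qquad(t\ge0,\ t+\tau\ge0).
\end{equation}

Define the periodic kernel
\[
K(\tau,y)=\min_{m\in\ZZ}A(\tau+mC,y).
\]
The substitution $k\mapsto1-k$ in (\ref{A}) gives $A(\tau,-y)=A(\tau,y)+cy$. The convex function $A(\cdot,y)$ is therefore least at $|y|/c$, and the minimum defining $K$ is attained with $\tau+mC$ within $C$ of $|y|/c$. Taking $\tau+mC\in[|y|/c,|y|/c+C]$ for the upper bound, we get
\begin{equation}\label{Kbound}
cy^-\le K(\tau,y)\le cy^-+\frac{C^2}{4|y|}\qquad(y\ne0).
\end{equation}
By (\ref{sat}) we also have $K(-r_j,0)=\min\{qr_j,\,c^2(C-r_j)/4\}=qr_j$.

\medskip
{\bf E4. The periodic regime.}
Form a directed graph on $\{0,1,\dots,n\}$ with the arc weights
\begin{equation}\label{W}
W_{0j}=qr_j,\qquad W_{ij}=qr_j-K(F_j-r_j-F_i,\,x_j-x_i)\quad(i,j\ge1,\ i\ne j).
\end{equation}
A {\em circuit} is a simple directed cycle of this graph. Paths through red intervals are a standard tool \cite{Daganzo,DL}, and explicit solutions built from fans appear in \cite{Mazare}. We need the following form of these ideas.

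\medskip
{\bf L1. Lemma.} {\em The deficit stays bounded in the canyon if and only if no circuit has positive weight. In that case let $d_j$ be the greatest weight of a path from $0$ to $j$. For $x\in[0,a]$ and $t\ge n(a/c+2C)$ the deficit equals}
\begin{equation}\label{D}
D(t,x)=\max\Big\{0,\ \max_j\,[\,d_j-K(t-F_j,x-x_j)\,]\Big\}.
\end{equation}

{\em Proof.} Let $G$ be the deficit. Then $G\ge0$, because $A(t,ct)=0$. Take a walk $0,j_1,\dots,j_l$ of weight $w$ and a point $(t,x)$ with $x\in[0,a]$. Going backwards from $(t,x)$, choose red intervals at $j_l,\dots,j_1$ that attain the minima in the corresponding values of $K$. Each step changes the time by at most $a/c+2C$. If $t\ge l(a/c+2C)$, all these intervals lie at nonnegative times. Applying (\ref{incr}) between them and the growth at rate $q$ along them gives
\[
G(t,x)\ge w-K(t-F_{j_l},x-x_{j_l}).
\]
If some circuit is positive, $w$ can be arbitrarily large and $G$ is unbounded. Otherwise the best walks are paths with $l\le n$, and $G\ge D$ in the stated region.

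Conversely, $D\ge0$, and $D$ satisfies (\ref{incr}) by subadditivity. The relations $d_j\ge W_{0j}$, $d_j\ge d_i+W_{ij}$ and $K(-r_j,0)=qr_j$ give $D(F_j-r_j,x_j)=d_j-qr_j$. Also $D(F_j,x_j)\ge d_j$. By (\ref{incr}), $D$ grows in time at rate at most $q$, so it grows at rate exactly $q$ on each red interval. Minimality gives $G\le D$. \qed

From now on $k=k_0+D_x$ is the periodic density. Almost everywhere, the gradient of $D$ is that of a term attaining the maximum in (\ref{D}). So $k$ equals $k_0$ or the maximizer in (\ref{A}) for that term, and $f(k)=q-D_t$. Consequently
\begin{equation}\label{means}
\begin{aligned}
\frac1C\int_0^C\!\!\int_0^a k\,dx\,dt&=k_0a+\frac1C\int_0^C[D(t,a)-D(t,0)]\,dt,\\
\frac1C\int_0^C\!\!\int_0^a f(k)\,dx\,dt&=qa .
\end{aligned}
\end{equation}

{\bf E5. Screening.}
Suppose that the junctions are at least $\ell$ apart, that $r_j\ge r_0>0$, and that $C\le C_+$. Fix an integer
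\begin{equation}\label{B}
b\ge\frac{C_+^2}{2qr_0\ell},\qquad\mbox{and put}\quad B=2b .
\end{equation}
The {\em banded graph} keeps the arcs leaving $0$ and the arcs with $|i-j|<B$.

\medskip
{\bf L2. Lemma.} {\em The banded graph has a positive circuit if and only if the full graph has one. If there is none, the two graphs give the same numbers $d_j$, and on the block $[x_p,x_{p+1}]$ formula (\ref{D}) remains exact with $j$ restricted to $p-B<j\le p+B$.}

\medskip
{\em Proof.} Let $x_m$ lie between $x_i$ and $x$, at distance at least $b\ell$ from both. Then $(x_m-x_i)^-+(x-x_m)^-=(x-x_i)^-$. By (\ref{Kbound}) and (\ref{B}), for all $\tau$ and $\tau'$,
\begin{equation}\label{screen}
W_{im}-K(\tau',x-x_m)\ge qr_0-\frac{C^2}{2b\ell}-c(x-x_i)^-\ge-K(\tau,x-x_i).
\end{equation}
If $|i-j|\ge B$, take $x=x_j$ and $m=i\pm b$, on the side of $j$. This gives $W_{im}+W_{mj}\ge W_{ij}$. Repeating the replacement turns any walk into a banded walk with the same ends and no smaller weight. A positive closed walk contains a positive circuit, so the first two claims follow.

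If $x\in[x_p,x_{p+1}]$ and $i$ is outside the stated range, take $m=i\pm b$, on the side of $x$. Since $d_m\ge d_i+W_{im}$, inequality (\ref{screen}) shows that term $m$ of (\ref{D}) is at least term $i$. Repeat until the index is in the range. \qed

Distant lights still affect a block, but only through the numbers $d_j$ at $2B$ nearby junctions.

\medskip
{\bf E6. Balance of pollutants.}
The concentration $\chi$ of a pollutant, in excess of the background, satisfies
\begin{equation}\label{chi}
\chi_t+{\cal L}\chi=\sum_\sigma \varrho_\sigma\,k_\sigma\,e_\sigma(1-k_\sigma).
\end{equation}
Here $\sigma$ runs over the streams, $e_\sigma$ is the emission per vehicle as a function of speed, and $\varrho_\sigma$ distributes the source over the cross-section. The linear operator ${\cal L}$ describes advection, diffusion and removal. It does not depend on time or on the control. We assume that the canyon is ventilated, in the sense that $e^{-t{\cal L}}$ decays exponentially.

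\section{Optimization problems.}

{\bf F0. Vector of control.}
The control is $\bu=(C,g_1,\dots,g_n,F_1,\dots,F_n)$. It belongs to $U^{\rm adm}$ if $C\in[C_-,C_+]$, $r_j\in[r_j^-,r_j^+]$, $F_j\in[0,C_+]$, and (\ref{sat}) holds for every stream. We assume that $C_->0$ and that $U^{\rm adm}$ is not empty.

For a stable control all six functionals have the form
\begin{equation}\label{J}
J(\bu)=\sum_\sigma\frac1C\int_0^C\!\!\int_0^a\Phi_\sigma(x,k_\sigma)\,dx\,dt+\sum_{j=1}^n\lambda_jr_j ,
\end{equation}
where fixed factors that convert the units of the streams are absorbed in $\Phi_\sigma$.

\medskip
{\bf F1. Total travel time.} Here $\Phi_\sigma=k$ and $\lambda_j=0$.

\medskip
{\bf F2. Global emission.} Here $\Phi_\sigma=k\,e_\sigma(1-k)$, summed over the pollutants, and $\lambda_j=0$.

\medskip
{\bf F3. Global concentration.} We use the adjoint method, as in \cite{Alvarez,Bach}. Let ${\cal L}^*\psi=1$. Averaging (\ref{chi}) in time gives ${\cal L}\bar\chi=\bar s$, where $\bar s$ is the mean source, and so $\int\bar\chi=\int\psi\bar s$. Hence $\Phi_\sigma=\omega_\sigma(x)\,k\,e_\sigma(1-k)$, summed over the pollutants, and $\lambda_j=0$. The weight $\omega_\sigma$ is the integral of $\psi\varrho_\sigma$ over the cross-section. It does not depend on the control, and we take it as part of the data, given as a step function.

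\medskip
{\bf F4--F6. The canyon in a street subnetwork.} As in \cite{Duras}, these are {\bf F1--F3} with a term linear in the red times added. We allow any coefficients $\lambda_j\ge0$.

\medskip
{\bf O1--O6. Minimization.} The task is to minimize {\bf F1--F6}, respectively, over the stable controls in $U^{\rm adm}$.

\medskip
All data are rational. The following are regarded as fixed: the number of streams and their parameters, the bounds $C_\pm$, a lower bound $\ell$ for the lengths of the nondegenerate blocks, and a common bound for $|\Phi_\sigma|$, for the Lipschitz constants of $\Phi_\sigma$ in $k$, and for the $\lambda_j$. Constants in $O(\cdot)$ depend only on these. We take $a\ge1$, so $n=O(a)$. Running times omit a factor polynomial in the length of the input. By {\bf L1}, the average over a finite horizon $T_S$ differs from $J$ by $O(na^2/T_S)$.

A control has {\em reserve} $\rho$ if it is stable when each demand $q$ is raised to $(1+\rho)q<1/4$. The canyon has {\em long blocks} if $\ell\ge2qC_+$ for every stream. This means that a block can store twice the vehicles that arrive in a cycle. That widely spaced lights cause no joint loss of capacity was shown by Galise, Imbert and Monneau \cite{GIM}; part (b) below is an explicit version for the present flux.

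\medskip
{\bf L3. Lemma.} {\em (a) For a control with reserve $\rho$, every circuit has weight at most $-\min(\rho qC,\ell)$. (b) With long blocks, every circuit of every admissible control has weight at most $-2qc(1-c)C$. In particular, all admissible controls are then stable.}

\medskip
{\em Proof.} (a) Write $A=P-q\tau+k_0y$. The function $P(\tau,y)=\max_k(\tau f(k)-yk)$ does not depend on the demand, and $P\ge y^-$. On each arc of a circuit choose the time that attains $K$. These times and the red times add up to $mC$ for an integer $m$, and the displacements add up to zero. The weight is therefore $qmC-\sum P$, with $\sum P\ge\ell$. If $m\le0$ we are done. If $m\ge1$, note that $(1+\rho)qmC-\sum P$ is at most the weight of the circuit at the raised demand, which is nonpositive by {\bf L1}.

(b) A circuit with $s\ge2$ vertices moves upstream by at least $(s-1)\ell\ge sqC$. By (\ref{sat}) and (\ref{Kbound}) its weight is at most $sqc^2C-csqC$. \qed

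\section{Computer algorithm.}

{\bf T1. Theorem.} {\em Let $r_j^-\ge r_0>0$ for all $j$, and let $\varepsilon,\rho\in(0,1/2]$. For each of {\bf O1--O6} there is a deterministic algorithm with the following properties.

(a) With long blocks, it finds $\bu\in U^{\rm adm}$ with $J(\bu)\le\inf J+\varepsilon$, in time $(a/\varepsilon)^{O(1/r_0)}$.

(b) In general, if some admissible control has reserve $\rho$, it finds a stable $\bu\in U^{\rm adm}$ such that $J(\bu)\le J(\bu')+\varepsilon$ for all admissible $\bu'$ with reserve $\rho$. The time is $(a/(\varepsilon\rho))^{O(1/r_0)}$.}

\medskip
The cost depends on the derivative of $D$, which has shocks. We first show that it can be recovered from approximate values of $D$.

Let $h\le\min(1,\ell)$ be the reciprocal of an integer. Divide each nondegenerate block into cells of length between $h/2$ and $h$. Put $t_l=lh^2C$ for $0\le l<h^{-2}$. Given numbers $G_l(x)$ at the ends of the cells, separately on each block, define
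\[
Q(G)=h^2\sum_l\ \sum_{{\rm cells}\ [x',x'']}\ \int_{x'}^{x''}\Phi\Big(x,\;k_0+\frac{G_l(x'')-G_l(x')}{x''-x'}\Big)dx .
\]
The second argument of $\Phi$ is truncated to $[0,1]$.

\medskip
{\bf L4. Lemma.} {\em If $|G_l(x)-D(t_l,x)|\le h^2$ at all nodes, then $Q(G)$ differs from the contribution of the stream to (\ref{J}) by $O(na\sqrt h)$.}

\medskip
{\em Proof.} Discard the times that follow the start of some green by less than $\sqrt h$. They have measure at most $n\sqrt h$ per cycle and cause an error $O(na\sqrt h)$.

At any other time, each number $\tau=t-F_j+mC$ is negative or at least $\sqrt h$. In the first case $A(\tau,x-x_j)$ is affine in $x$ on each block. In the second it is $C^{1,1}$ in $x$, with second derivative at most $1/(2\sqrt h)$. By (\ref{D}), the function $D(t,x)+x^2/(4\sqrt h)$ is convex on each block. Since $0\le k\le1$, the variation of $k(t,\cdot)$ inside a block of length $L$ is at most $1+L/\sqrt h$. Replacing $k(t,\cdot)$ by its cell averages thus changes it by at most $(n+1)h+a\sqrt h$ in $L^1$.

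The cell averages are $k_0$ plus the difference quotients of $D$. Replacing $t$ by the preceding $t_l$, and then $D$ by $G$, changes the nodal values by $O(h^2)$ and the quotients by $O(h)$. This adds an error $O(ah)$. \qed

{\em Proof of {\bf T1}.} By {\bf L3}, the circuits of all comparison controls have weight at most $-\mu$, where $1/\mu=O(1)$ in case (a) and $1/\mu=O(1/\rho)$ in case (b). Choose $B=O(1/r_0)$ satisfying (\ref{B}) for all streams. Choose $h$ of order $(\varepsilon/(na))^2$ so that the errors in {\bf L4}, summed over the streams, are at most $\varepsilon/4$. Put
\[
\eta=\frac{\min(\mu,h^2)}{\Gamma na},
\]
where $\Gamma$ is a sufficiently large constant.

{\em Step 1. The discrete problem.} Restrict $C$, $r_j$ and $F_j$ to the points of $C_++\eta\ZZ$, $r_j^-+\eta\ZZ$ and $\eta\ZZ$ in their admissible intervals. Round each weight of the banded graph upwards to a number
\[
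\widetilde W_{ij}\in\eta\,\big(1+(n+1)\ZZ\big).
\]
A circuit has at most $n$ arcs, so its rounded weight is never zero.

A {\em label} of junction $j$ consists of $r_j$, $F_j$ and, for each stream, a number $\tilde d_j\in\eta\ZZ\cap[0,n(C_++1)]$. A choice of $C$ and of all labels is {\em consistent} if, for each stream and each $j$, condition (\ref{sat}) holds and
\begin{equation}\label{bell}
\tilde d_j=\max\Big\{\widetilde W_{0j},\ \max_{i\ge1,\ 0<|i-j|<B}(\tilde d_i+\widetilde W_{ij})\Big\}.
\end{equation}
On block $p$ put
\[
G_l(x)=\max\Big\{0,\ \max_{p-B<j\le p+B}[\,\tilde d_j-K(t_l-F_j,x-x_j)\,]\Big\}.
\]
Let $\widetilde J$ be the sum of $Q(G)$ over the streams, plus $\sum\lambda_jr_j$. The algorithm returns the control of a consistent choice with the least $\widetilde J$.

{\em Step 2. Consistent choices are stable and correctly priced.} Summing the inequalities $\tilde d_j\ge\tilde d_i+\widetilde W_{ij}$ shows that no rounded circuit is positive. Start at $j$ and follow backwards the arcs that attain the maximum in (\ref{bell}). No vertex repeats, since that would give a circuit of rounded weight zero. Hence we reach $0$, and $\tilde d_j$ is the greatest rounded weight of a banded path from $0$ to $j$.

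Since $W\le\widetilde W\le W+(n+1)\eta$, lemmas {\bf L1} and {\bf L2} show that the control is stable and that $|\tilde d_j-d_j|\le n(n+1)\eta\le h^2$. By {\bf L2} and {\bf L4}, $|\widetilde J-J|\le\varepsilon/4$.

{\em Step 3. Every comparison control has a consistent neighbour.} Given $\bu'$, round its cycle upwards and its red times and offsets downwards to the grids. This preserves admissibility, including (\ref{sat}).

For $\tau=O(1)$ and $|y|\le a$, the minimum defining $K$ is attained with $m=O(a)$. Changing $C$ and $\tau$ by $O(\eta)$ therefore changes $K$ by $O(a\eta)$. So the rounded weights of the new control differ from the exact weights of $\bu'$ by $O(a\eta)$, and every rounded circuit has weight at most $-\mu+O(na\eta)<0$.

The greatest rounded path weights $\tilde d_j$ then satisfy (\ref{bell}) and lie in the permitted range. By {\bf L2} they differ from $d_j(\bu')$ by $O(na\eta)$. Hence $G_l$ differs from the deficit of $\bu'$, taken at the $l$th time node of $\bu'$, by $O(na\eta)\le h^2$. Lemma {\bf L4}, applied to $\bu'$, gives
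\[
\widetilde J\le J(\bu')+\varepsilon/4+O(n\eta)\le J(\bu')+\varepsilon/2 .
\]
Together with Step 2 this proves the stated accuracy.

{\em Step 4. Running time.} Fix one of the $O(1/\eta)$ values of $C$. Each junction has $(n/\eta)^{O(1)}$ labels. Each equation (\ref{bell}) and each block term of $\widetilde J$ involves at most $2B$ consecutive labels. Scan the junctions from left to right. For every assignment of the last $2B$ labels, store the least partial cost among the assignments that satisfy all constraints completed so far. This dynamic program finds the minimum in $(n/\eta)^{O(B)}$ operations. By (\ref{A}) all numbers involved are rational, and they have polynomial length. Finally, $1/\eta$ is polynomial in $a$, $1/\varepsilon$ and $1/\mu$. \qed

For travel time the lower bound on the red times can be dropped, at the price of a worse dependence on $\varepsilon$.

\medskip
{\bf T2. Theorem.} {\em With long blocks and arbitrary $r_j^-\ge0$, an admissible control with $J\le(1+\varepsilon)\inf J$ for {\bf O1} or {\bf O4} can be found in time $(a/\varepsilon)^{O(1/\varepsilon)}$.}

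\medskip
{\em Proof.} Let $\delta$ be a small constant times $\varepsilon$, with $\delta\le c^2C_-$ for all streams. Replace $r_j^\pm$ by $\max(r_j^\pm,\delta)$. The maps $r_j\mapsto\max(r_j,\delta)$ and $r_j\mapsto\min(r_j,r_j^+)$ carry the admissible controls of each problem to those of the other. They change each weight (\ref{W}) by $O(\delta)$, hence $D$ by $O(n\delta)$, and hence $J$ by $O(a\delta)$, by (\ref{means}).

By (\ref{incr}), $D(t+a/c,a)\ge D(t,0)$. So (\ref{means}) also shows that $J$ is at least a positive constant times $a$. It remains to apply {\bf T1}(a) to the modified problem, with $r_0=\delta$ and accuracy $\delta$. \qed

\section{Mathematical questions.}

We now show that the lower bound on the red times cannot be removed from {\bf T1}, and that {\bf T2} cannot be made polynomial in $1/\varepsilon$.

Fix any rational $k_0\in(0,1/2)$, and take two identical streams running in opposite directions. For emissions, fix a law $e$ that equals $e_0+e_1w$, with $e_0>0$, for speeds $w$ near $1-k_0$. The condition $e_0>0$ says that the emission per unit distance decreases with speed there. For concentrations, take equal constant weights $\omega_\sigma$. These arise, for instance, in still air with an absorbing top and impermeable walls and ends.

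\medskip
{\bf T3. Theorem.} {\em There is a constant $\gamma$ such that, for each of {\bf O1--O6}, it is NP-hard to compute $\inf J$ to within $n^{-\gamma}$, or to find a control that is optimal to within $n^{-\gamma}$. This holds with long blocks, $C=1$, equal prescribed red times, and all numerators and denominators of the data at most $n^\gamma$.}

\medskip
The proof passes through a covering problem. For $T\subset\ZZ_M$ let
\[
\kappa(T)=\min\{|\cA|+|\cB|:\ \cA,\cB\subset\ZZ_M,\ T\subset\cA+\cB\}.
\]
Covering a set of integers by a sumset $\cA+\cA$ with $|\cA|$ minimal is known to be NP-hard \cite{FFV}; see also \cite{AFSW}. We need two summands and a modulus of polynomial size, so we give a proof.

\medskip
{\bf L5. Lemma.} {\em Computing $\kappa(T)$ is NP-hard, even when $M$ is bounded by a fixed polynomial in $|T|$.}

\medskip
{\em Proof.} We reduce from the NP-complete question whether a graph $(V,E)$ without isolated vertices has a vertex cover of size at most $s$, where $1\le s\le|V|$ \cite{Karp}.

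{\em Construction.} Let $U$ contain $s^2+s+1$ copies of each edge. Put $m=10^4s^2+24|U|$, and take further sets $Y_0$ and $Z$ of sizes $m-2|U|$ and $m$. Call the elements of $V,U,Y_0,Z$ generators and number them $1,\dots,P$. Put $R=13P^{11}$ and $M=R^{12}$, and identify generator $i$ with $\sum_{l=0}^{11}i^lR^l\in\ZZ_M$.

Suppose that a combination of generators, with integer coefficients $\nu_i$ and $\sum|\nu_i|\le12$, vanishes in $\ZZ_M$. The numbers $\sum_i\nu_ii^l$ are smaller than $R$ in absolute value, so they vanish successively for $l=0,\dots,11$. By Vandermonde's determinant all $\nu_i$ are zero. Every identity below has at most twelve terms, so we may compare coefficients of generators in it. Define
\[
Y_1=\{u-v:\ u\in U,\ v\mbox{ an end of }u\},\quad Y=Y_0\cup Y_1,\quad T=(Y+Z)\cup U .
\]
Then $|Y|=m$ and $|Y+Z|=m^2$. We claim that $\kappa(T)\le2m+s$ exactly when there is a vertex cover of size at most $s$. A cover $V'$ gives $\cA=Y$ and $\cB=Z\cup V'$. Conversely, let $T\subset\cA+\cB$ with $|\cA|+|\cB|\le2m+s$.

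{\em Step 1. One summand is nearly contained in a translate of $Y$.} Choose one representation $\alpha+\beta$ of each $y+z\in Y+Z$. Call that pair {\em used}, and write $z(\alpha,\beta)=z$. At most $(m+s/2)^2-m^2\le2sm$ pairs are unused. Since $|\cA||\cB|\ge m^2$, both sets have at least $m/2$ elements.

Some $\alpha_0$ lies in at most $4s$ unused pairs. It has at least $m/3$ used partners, and one of them, $\beta_0$, lies in at most $6s$ unused pairs. Let $\cA_1$ and $\cB_1$ be the sets of used partners of $\beta_0$ and $\alpha_0$. Each omits at most $6s$ elements and has at least $m/3$. Put $z_0=z(\alpha_0,\beta_0)$. For a used pair in $\cA_1\times\cB_1$, comparison of coefficients in $(\alpha+\beta)+(\alpha_0+\beta_0)=(\alpha+\beta_0)+(\alpha_0+\beta)$ gives
\[
z(\alpha,\beta)+z_0=z(\alpha,\beta_0)+z(\alpha_0,\beta).
\]
Let $\cA'=\{\alpha\in\cA_1:z(\alpha,\beta_0)\ne z_0\}$, and define $\cB'$ likewise. No pair in $\cA'\times\cB'$ is used. Used pairs in $(\cA_1\setminus\cA')\times(\cB_1\setminus\cB')$ have $z(\alpha,\beta)=z_0$, so there are at most $m$ of them. Therefore
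\[
|\cA'|\,|\cB'|\le2sm,\qquad|\cA_1\setminus\cA'|\,|\cB_1\setminus\cB'|\le3sm .
\]
After exchanging the two sets if necessary, $|\cA'|\le m/6$. It follows in turn that $|\cB_1\setminus\cB'|\le18s$, that $|\cB'|\ge m/6$, and that $|\cA'|\le12s$. Translate $\cA$ and $\cB$ in opposite directions so that $\beta_0=z_0$. Then $\cA_1\setminus\cA'\subset Y$, so $|\cA\setminus Y|\le18s$.

{\em Step 2. We have $Y\subset\cA$ and $Z\subset\cB$.} We use two facts.

(i) If $\alpha\notin Y$, then $\alpha+Z$ contains at most one element of $T$. Indeed, if $\alpha=t-z'$ with $t\in T$, then $z'$ is the only generator in $Z$ with coefficient $-1$.

(ii) If $\beta\notin Z$ and $\beta+y'=y+z$ with $y,y'\in Y$ and $z\in Z$, then $y\ne y'$. The coefficients of $\beta=z+y-y'$ determine $z$. They also determine $y$ among the elements of $Y_0$, and $y'$ among the elements of $Y_0$.

By (ii), an element of $\cB\setminus Z$ lies in at most $1+|Y_1|+18s\le m/4$ used pairs, and so in at least $m/4$ unused ones. Hence $|\cB\setminus Z|\le8s$.

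Call the elements of $\cA\setminus Y$ and $\cB\setminus Z$ {\em extra}. Consider a set $y+Z$ with $y\in Y$, or a set $Y_0+z$ with $z\in Z$. By (i) and (ii), at most $26s+144s^2<|Y_0|$ of its elements have a representation with an extra summand. So one of them is represented with $\alpha\in Y$ and $\beta\in Z$. This forces $y\in\cA$ in the first case and $z\in\cB$ in the second.

{\em Step 3. The vertex cover.} By Step 2 there are at most $s$ extra elements. Every $u\in U$ needs an extra summand. At most $s^2$ elements of $U$ are sums of two extra elements. By (i), each extra $\alpha$ covers at most one more.

If an extra $\beta$ satisfies $\beta=u-y=u'-y'$ with $u\ne u'$ and $y,y'\in Y$, then $y$ contains the generator $u$. So $y=u-v$, and $\beta=v$ is an end of $u$. Thus $\beta+Y$ contains either at most one element of $U$, or only copies of edges that end at $\beta$.

It follows that all but $s^2+s$ elements of $U$ have an end in $\cB$. Each edge has more copies than that, so $V\cap\cB$ is a vertex cover. It consists of extra elements, so its size is at most $s$. \qed

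Next we turn a set $T=\{t_1,\dots,t_n\}\subset\{0,\dots,M-1\}$ into a canyon. We may assume that $n$ is large. Fix an integer $p$ with $c(p-1)/2\ge\ell:=\max(2,c/(1-c))$, and put
\[
X=n^8,\qquad a=2X,\qquad x_j=X+\xi_j,\qquad\xi_j=\frac c2\Big(pj+\frac{t_j}M\Big),
\]
\[
C=1,\qquad h=\frac1{10nM},\qquad r_j=r=\frac{c^3h^2}{4qX},\qquad\Delta=\frac43\,qrh .
\]
All blocks have length at least $\ell\ge2q$, so every choice of offsets is stable.

\medskip
{\bf L6. Lemma.} {\em In this canyon the travel time {\bf F1} satisfies}
\[
\inf J=2k_0a+\Delta\,\big(\kappa(T)+O(1/n)\big).
\]

{\em Proof.} Let $\|\cdot\|$ be the distance to the nearest integer. For $y\ge\ell$, the time that attains $K$ is at least $y/c-1\ge y$. So (\ref{A}) gives
\begin{equation}\label{par}
\frac{c^3\|\tau-y/c\|^2}{4(y+1)}\le K(\tau,y)\le\frac{c^3\|\tau-y/c\|^2}{4(y-1)} .
\end{equation}
Define the phases $\theta_j^\pm=F_j\mp\xi_j/c$ modulo $1$, the upper sign referring to the stream that moves to the right. Choosing $F_j$ amounts to choosing these phases subject to
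\begin{equation}\label{phase}
\theta_j^--\theta_j^+\equiv t_j/M\pmod 1 .
\end{equation}
For either stream $qr\le d_j\le nqr$. By (\ref{Kbound}), $D$ vanishes at the entrance. By (\ref{means}), $J-2k_0a$ is the sum of the time integrals of $D$ at the two exits. Junction $j$ lies at distance $X\mp\xi_j=X+O(n)$ from the exit. By (\ref{par}), its term in (\ref{D}) at the exit is
\begin{equation}\label{cap}
d_j-qr\,\big(1+O(n^{-7})\big)\,\frac{\|t-X/c-\theta_j^\pm\|^2}{h^2}.
\end{equation}
The parabolic cap $qr(1-t^2/h^2)$, $|t|\le h$, has area $\Delta$.

{\em Lower bound.} Let $\Theta^\pm$ be a maximal subset of $\{\theta_j^\pm\}$ with mutual distances at least $2h$. Integrating (\ref{cap}) over the corresponding disjoint intervals of length $2h$ gives
\[
J-2k_0a\ge(|\Theta^+|+|\Theta^-|)\,\Delta\,(1-O(n^{-7})).
\]
By maximality and (\ref{phase}), each $t_j$ is within $4hM$ of $M\theta'-M\theta$ modulo $M$, for some $\theta\in\Theta^+$ and $\theta'\in\Theta^-$. Since $8hMn<1$, there is a shift $\zeta$ such that all numbers $M\theta+\zeta$ with $\theta\in\Theta^+$ are farther than $4hM$ from $\ZZ+\frac12$. Writing $[\cdot]$ for the nearest integer, we get
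\[
t_j\equiv[M\theta'+\zeta]-[M\theta+\zeta]\pmod M .
\]
Hence $|\Theta^+|+|\Theta^-|\ge\kappa(T)$.

{\em Upper bound.} Write $t_j\equiv\alpha_j+\beta_j$ using an optimal cover. Put $\delta=h/n^3$ and choose
\[
\theta_j^+=-\alpha_j/M+j\delta,\qquad\theta_j^-=\beta_j/M+j\delta .
\]
For each stream the phases are at least $\delta$ apart, and $r\le\delta/2$. Suppose that $j$ is downstream of $i$. In the kernel of (\ref{W}) we then have $\|\tau-y/c\|=\|\theta^\pm_j-\theta^\pm_i-r\|\ge\delta/2$ and $y=O(n)$. By (\ref{par}) the kernel is at least a positive constant times $h^2n^{-7}$, which exceeds $qr=c^3h^2n^{-8}/4$. If $j$ is upstream of $i$, the kernel is at least $c\ell>qr$. So $W_{ij}<0$ for all $i\ge1$, and $d_j=qr$.

The caps (\ref{cap}) that share a value of $\alpha_j$, for the first stream, or of $\beta_j$, for the second, have centres within $n\delta=h/n^2$ of each other. Their union has area at most $\Delta(1+O(n^{-2}))$. There are at most $\kappa(T)$ such groups in all. Since $\kappa(T)\le n+1$, the two bounds give the claim. \qed

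{\em Proof of {\bf T3}.} In the instances of {\bf L5}, the numbers $M$, $a$, $1/r$ and $1/\Delta$ are polynomial in $n$. By {\bf L6}, the value of $\inf J$ to within $\Delta/4$ determines $\kappa(T)$. This proves the claim about the value for {\bf O1}.

For {\bf O2}, the function $k\,e(1-k)-e_0k-e_1f(k)$ is bounded, and it vanishes for $|k-k_0|\le\delta_0$, with some fixed $\delta_0>0$. At almost every point where $|k-k_0|>\delta_0$, the deficit equals a term $d_j-A(\tau,y)\ge0$, and $k$ is the maximizer in (\ref{A}). In particular $A(\tau,y)\le nqr$.

Near the ray on which $A$ vanishes, the maximizer $(1-y/\tau)/2$ is close to $k_0$. So the direction of $(\tau,y)$ stays away from that ray, and homogeneity gives $|\tau|+|y|=O(nr)$. The set where $|k-k_0|>\delta_0$ therefore has area $O(n^3r^2)$ per cycle. By (\ref{means}), uniformly in the offsets,
\[
J_{\bf F2}=e_0J_{\bf F1}+2e_1qa+O(n^3r^2).
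\]
Since $n^3r^2=O(\Delta/n)$, the claim follows for {\bf O2}. In these instances {\bf F3} is a constant multiple of {\bf F2}, and {\bf F4--F6} differ from {\bf F1--F3} by known constants.

Finally, the cost of a given control can be computed to inverse polynomial accuracy in polynomial time, by {\bf L1} and {\bf L4}. So finding a nearly optimal control is also NP-hard. \qed

The exponent in {\bf T1} must in fact grow like a power of $1/r_0$, if the exponential time hypothesis holds. That hypothesis excludes running time $2^{o(|V|)}$ for vertex cover \cite{IPZ}. In the reduction, $a$, $1/r$ and $1/\Delta$ are polynomial in $|V|$. Hence there is $\gamma'>0$ for which no algorithm for {\bf T1}(a) runs in time $(a/\varepsilon)^{O(r_0^{-\gamma'})}$.

\section{Conclusions.}

With red times bounded below, the six control problems can be solved to any accuracy in polynomial time, for any number of junctions. Without that bound they are strongly NP-hard on a single two-way street. For travel time with long blocks, a polynomial-time approximation scheme still exists, and a fully polynomial one does not unless ${\rm P}={\rm NP}$.

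The exponent in {\bf T1} is large, and no computations are reported. Independent cycle times, feedback of the exhaust on the air flow, and comparison with controls of zero reserve on short blocks are not covered.

\end{document}
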